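\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title[Fusion rules without counting]
{Fusion rules of a generic coaction, without counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Banica, the quantum automorphism group of a $\C^*$-algebra $B$ of finite dimension $n\geq 4$ has the fusion rules of $\SO(3)$. We give a short proof which uses no Temperley-Lieb algebras, no partitions and no linear independence result. Their role is taken over by the fact that $B$ contains an invertible element of trace zero.
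\end{abstract}

\maketitle

\section*{Introduction}

Let $B$ be a $\C^*$-algebra of finite dimension $n$, with its canonical trace. Wang's construction \cite{wang} attaches to it a compact quantum group $G_{aut}(\widehat{B})$, with a fundamental representation $u$ on $B$. For $B=\C^n$ this is the quantum permutation group. Banica proved in \cite{generic} that for $n\geq 4$ the irreducible representations form a sequence $p_0,p_1,p_2,\ldots$ which multiplies as for $\SO(3)$:
$$p_k\otimes p_s=p_{|k-s|}+p_{|k-s|+1}+\dots+p_{k+s}.$$

The proof in \cite{generic} shows that $\dim\Hom(1,u^{\otimes k})$ is the $k$-th Catalan number, and then compares characters with those of $\SO(3)$. The upper bound comes from enumerating a spanning set, and the lower bound from Jones' work on Temperley-Lieb algebras \cite{j}. Later versions \cite{fuss}, \cite{bv}, \cite{book} use planar diagrams or noncrossing partitions. They need the linear independence of the associated operators, which comes from a positivity argument or a Gram determinant (see \cite{jung}). Other routes go through Jones-Wenzl projections, once the category has been identified with a Temperley-Lieb category (see \cite{br}, \cite{yam}), through projective partitions when $B=\C^n$ \cite{fw}, or through a monoidal equivalence with $\SO_q(3)$ \cite{mr}.

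The proof given here needs none of this, and quotes only Woronowicz' general theory. We take for $p_k$ the space of tensors in $B^{\otimes k}$ which are killed by taking the trace of any factor, and by multiplying any two adjacent factors. It is easily seen to be irreducible or zero. By its very definition, $p_{k+1}$ is the kernel of the map
$$M:p_k\otimes p_1\longrightarrow p_{k-1}\otimes u$$
which multiplies the last two factors. By induction and Frobenius reciprocity, the image of $M$ is either $p_{k-1}$ or $p_{k-1}+p_k$. Multiplication by an invertible element of trace zero is injective, so the image has dimension at least $\dim p_k$, and this rules out the first case. The hypothesis $n\geq 4$ serves only to keep the dimensions increasing.

Several ingredients are borrowed. Lemma 1.1, proposition 1.1 and lemma 2.1 are the preliminary steps of \cite{generic}, and are proved again here. The spaces we use are known to be the ranges of the Jones-Wenzl projections (see \cite{br}, and compare \cite{fw}), and proposition 2.1 follows the usual argument for the minimality of such projections. Induction by Frobenius reciprocity is the standard method for fusion rules of $\mathbf{SU}(2)$ type \cite{cras}, \cite{yam}. As pointed out in \cite{book}, it does not suffice for $\SO(3)$: reciprocity says nothing about the multiplicity of $p_k$ in $p_k\otimes p_1$. What seems to be new is the way lemma 3.1 determines this multiplicity, and with it the nonvanishing of all the $p_k$.

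Section 1 fixes the setting. In section 2 we define the $p_k$ and find their intertwiners, and in section 3 we prove the theorem.

\section{Generators and relations}

The canonical trace of $B$ is the faithful tracial state $\tau(x)=n^{-1}\Tr(y\mapsto xy)$. We regard $B$ as a Hilbert space, with $\langle x,y\rangle=\tau(y^*x)$, and fix an orthonormal basis $(b_i)$. Let $\mu:B\otimes B\to B$ be the product and $\eta:\C\to B$ the unit, so that $\eta^*=\tau$. We write $\id_k$ for the identity of $B^{\otimes k}$, $\id=\id_1$, and $\N=\{0,1,2,\ldots\}$.

\begin{lemm}
The following eight relations hold.

(i) $\eta^*\eta=\id_0$ and $\mu(\eta\otimes\id)=\mu(\id\otimes\eta)=(\eta^*\otimes\id)\mu^*=(\id\otimes\eta^*)\mu^*=\id$.

(ii) $(\mu\otimes\id)(\id\otimes\mu^*)=(\id\otimes\mu)(\mu^*\otimes\id)=\mu^*\mu$.

(iii) $\mu\mu^*=n\cdot\id$.
\end{lemm}

\begin{proof}
Part (i) consists of $\tau(1)=1$, the unit axioms and their adjoints. Next, $\mu^*(x)=\sum_i xb_i\otimes b_i^*$, because
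$$\sum_i\langle xb_i\otimes b_i^*,y\otimes z\rangle=\sum_i\tau(y^*xb_i)\langle z^*,b_i\rangle=\tau(y^*xz^*)=\langle x,yz\rangle.$$
Hence $\mu^*(xy)=(x\otimes 1)\mu^*(y)$, that is, $\mu^*\mu=(\mu\otimes\id)(\id\otimes\mu^*)$. This relation and its adjoint give (ii). Also $\mu\mu^*(x)=xc$ with $c=\sum_ib_ib_i^*$. Since $\tau(xc)=\sum_i\langle xb_i,b_i\rangle=n\tau(x)$ for all $x$, we have $c=n1$.
\end{proof}

For unitary matrices $v,w$ over a $\C^*$-algebra, put $v\otimes w=v_{13}w_{23}$, and let $\Hom(v,w)$ be the space of scalar matrices $T$ with $Tv=wT$. These spaces of intertwiners are stable under composition, tensor product and adjoint.

\begin{defi}[\cite{wang}, \cite{generic}]
The algebra $A^{aut}(B)$ of functions on $G_{aut}(\widehat{B})$ is the universal $\C^*$-algebra generated by the coefficients of a unitary $u\in\cL(B)\otimes A^{aut}(B)$ such that $\eta\in\Hom(1,u)$ and $\mu\in\Hom(u^{\otimes 2},u)$. Its comultiplication is given by $(\id\otimes\Delta)u=u_{12}u_{13}$.
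\end{defi}

The map $R=\mu^*\eta$ belongs to $\Hom(1,u^{\otimes 2})$, and by lemma 1.1
\begin{equation}\label{zigzag}
(R^*\otimes\id)(\id\otimes R)=(\eta^*\otimes\id)\mu^*\mu(\id\otimes\eta)=\id.
\end{equation}
If $R(1)=\sum F_{ij}b_i\otimes b_j$, these two facts read $uFu^t=F$ and $\bar FF=1$. Thus $\bar u=(u_{ij}^*)$ equals $F^*u(F^*)^{-1}$, and we have a compact matrix quantum group with $\bar u\simeq u$.

Corepresentations will be finite dimensional and, without loss of generality, unitary. Equalities between them are meant up to equivalence. We use the following general facts (see \cite{w1}, \cite{nt}). Every corepresentation is in a unique way a sum of irreducible ones, and orthogonal projections onto invariant subspaces are intertwiners. A nonzero $v$ is irreducible if and only if $\Hom(v,v)$ consists of scalars. Frobenius reciprocity $\Hom(v,w\otimes z)\simeq\Hom(v\otimes\bar z,w)$ holds. Every irreducible corepresentation occurs in a tensor product of copies of $u$ and $\bar u$, hence here in some $u^{\otimes k}$. Finally we need Tannaka-Krein duality, in the form given in \cite[theorem 1.1]{mal}.

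\begin{theo}[Woronowicz \cite{w2}]
Let $H$ be a finite dimensional Hilbert space. Let $\cC(k,l)\subset\cL(H^{\otimes k},H^{\otimes l})$, for $k,l\in\N$, be linear spaces which contain the identities and are stable under composition, tensor product and adjoint. Assume that $(R^*\otimes\id)(\id\otimes R)=\id$ for some $R\in\cC(0,2)$. Then there is a compact quantum group with a unitary representation $v$ on $H$ such that $\Hom(v^{\otimes k},v^{\otimes l})=\cC(k,l)$ for all $k,l$.
\end{theo}

We call $\id_a\otimes f\otimes\id_b$ a \emph{raising map} if $f\in\{\eta,\mu^*\}$, and a \emph{lowering map} if $f\in\{\eta^*,\mu\}$. A \emph{word} is a composition of such maps. The empty words are the $\id_k$.

\begin{prop}
$\Hom(u^{\otimes k},u^{\otimes l})$ is spanned by the words from $B^{\otimes k}$ to $B^{\otimes l}$.
\end{prop}

\begin{proof}
Words are intertwiners, and by \eqref{zigzag} their spans $\cC(k,l)$ satisfy the hypotheses of theorem 1.1. The resulting $v$ satisfies the relations in definition 1.1, so it is the image of $u$ under a $*$-morphism. Therefore $\Hom(u^{\otimes k},u^{\otimes l})\subset\Hom(v^{\otimes k},v^{\otimes l})=\cC(k,l)$.
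\end{proof}

\section{Computation of $\Hom(p_k,p_l)$}

\begin{defi}
Let $H_k\subset B^{\otimes k}$ be the common kernel of the lowering maps defined on $B^{\otimes k}$. Let $p_k$ be the restriction of $u^{\otimes k}$ to $H_k$, and let $d_k=\dim H_k$.
\end{defi}

The space $H_k$ is invariant because lowering maps are intertwiners. We do not know yet that it is nonzero. We have $H_0=\C$ and $H_1=\ker\tau$, so $p_0=1$ and $u=1+p_1$. From $\bar u\simeq u$ we get $\bar p_1\simeq p_1$.

A word is \emph{ordered} if all its lowering maps stand to the right of all its raising maps.

\begin{lemm}
Every word is a scalar multiple of an ordered word.
\end{lemm}

\begin{proof}
A word which is not ordered has two consecutive letters $DU$, with $D=\id_a\otimes f\otimes\id_b$ lowering and $U=\id_c\otimes g\otimes\id_d$ raising. In the tensor power lying between them, the output of $g$ occupies one or two adjacent factors, and so does the input of $f$.

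If these two sets of factors are disjoint, then $DU$ is a tensor product of $f$, $g$ and identities, so $f$ can be applied first. If they meet, then $DU$ is one of the eight compositions in lemma 1.1, tensored with identities. In all cases $DU$ is either a scalar multiple of an identity, or of the form $U'D'$ with $U'$ raising and $D'$ lowering. This substitution decreases the number of pairs formed by a lowering letter and a raising letter somewhere to its right, so the process ends.
\end{proof}

\begin{prop}
$\Hom(p_k,p_l)$ is zero if $k\neq l$, and consists of the scalar operators if $k=l$. Thus the nonzero $p_k$ are irreducible and pairwise inequivalent.
\end{prop}

\begin{proof}
Let $P_k$ be the orthogonal projection onto $H_k$. An element of $\Hom(p_k,p_l)$, extended by zero on $H_k^\perp$, is an element $T\in\Hom(u^{\otimes k},u^{\otimes l})$ with $T=P_lTP_k$. By proposition 1.1 and lemma 2.1, it is a linear combination of maps $P_lwP_k$ with $w$ an ordered word. If $w$ is nonempty, then either its rightmost letter is a lowering map $D$, and $DP_k=0$, or its leftmost letter is a raising map $U$, and $P_lU=(U^*P_l)^*=0$. Only the empty word remains. It requires $k=l$, and gives $P_k$.
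\end{proof}

\section{Fusion rules. Complements}

\begin{lemm}
For every $k\geq 1$ there is a corepresentation $r_k$ such that
$$p_k\otimes p_1=p_{k+1}+r_k,\qquad r_k\subset p_{k-1}\otimes u,\qquad\dim r_k\geq d_k.$$
\end{lemm}

\begin{proof}
Since $H_k\subset H_{k-1}\otimes B$, the map $\id_{k-1}\otimes\mu$ restricts to an intertwiner
$$M:H_k\otimes H_1\longrightarrow H_{k-1}\otimes B.$$
The other lowering maps on $B^{\otimes(k+1)}$ are $\id_k\otimes\tau$ and those acting on the first $k$ factors. Their common kernel is $H_k\otimes H_1$, so $\ker M=H_{k+1}$. Taking for $r_k$ the corepresentation on the image of $M$ gives the first two assertions.

Choose a projection $e\neq 0,1$ in $B$. Then $0<\tau(e)<1$, so $b=e-\tau(e)1$ is an invertible element of $B$ lying in $H_1$. For $\xi\in H_k$ we have, in the algebra $B^{\otimes k}$,
$$M(\xi\otimes b)=\xi\cdot(1\otimes\dots\otimes 1\otimes b).$$
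Hence $\xi\mapsto M(\xi\otimes b)$ is injective, and $\dim r_k\geq d_k$.
\end{proof}

\begin{prop}
If $n\geq 4$ then $d_0<d_1<d_2<\cdots$, and for every $k\geq 1$
\begin{equation}\label{rule}
p_k\otimes p_1=p_{k-1}+p_k+p_{k+1}.
\end{equation}
\end{prop}

\begin{proof}
Fix $k\geq 1$, and assume that $d_0<\dots<d_k$ and that \eqref{rule} holds for the indices $1,\ldots,k-1$. For $k=1$ this only says that $1<n-1$. We prove \eqref{rule} and $d_k<d_{k+1}$.

By proposition 2.1, $p_0,\ldots,p_k$ are irreducible and pairwise inequivalent. For $j<k$, the assumption and $p_0\otimes p_1=p_1$ show that $p_j\otimes p_1$ is a sum of some of them, in which $p_k$ has multiplicity $\delta_{j,k-1}$. As $r_k\subset p_{k-1}\otimes u=p_{k-1}+p_{k-1}\otimes p_1$, we can write
$$r_k=m_0p_0+\dots+m_kp_k\quad\text{with } m_k\leq 1.$$
For $j<k$ we have $\Hom(p_j,p_{k+1})=0$, so Frobenius reciprocity gives
$$m_j=\dim\Hom(p_j,p_k\otimes p_1)=\dim\Hom(p_j\otimes p_1,p_k)=\delta_{j,k-1}.$$
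Thus $r_k=p_{k-1}+m_kp_k$, and $\dim r_k\geq d_k>d_{k-1}$ forces $m_k=1$. This proves \eqref{rule}. Taking dimensions in it, we obtain
\[d_{k+1}=(n-2)d_k-d_{k-1}\geq 2d_k-d_{k-1}>d_k.\qedhere\]
\end{proof}

\begin{theo}[Banica \cite{generic}]
Let $B$ be a $\C^*$-algebra of finite dimension $n\geq 4$. Then $(p_k)_{k\in\N}$ is a complete list, without repetitions, of the irreducible corepresentations of $A^{aut}(B)$, and for all $k,s\in\N$
$$p_k\otimes p_s=p_{|k-s|}+p_{|k-s|+1}+\dots+p_{k+s}.$$
\end{theo}

\begin{proof}
The $p_k$ are nonzero by proposition 3.1, hence irreducible and pairwise inequivalent. By \eqref{rule}, each tensor power of $u=1+p_1$ is a sum of $p_k$'s, so the list is complete.

The general rule is a formal consequence of \eqref{rule}. The Laurent polynomials $\chi_k=\sum_{|i|\leq k}t^i$ satisfy
\begin{equation}\label{chi}
\chi_k\chi_s=\chi_{|k-s|}+\chi_{|k-s|+1}+\dots+\chi_{k+s}.
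\end{equation}
Indeed, we may assume $k\geq s$, and then both sides become $\sum_{|i|\leq s}(t^{k+i+1}-t^{-k-i})$ when multiplied by $t-1$. Consider the morphism from the polynomial ring $\Z[\chi_1]$ to the Grothendieck ring of corepresentations which sends $\chi_1$ to $p_1$. By \eqref{rule}, the case $s=1$ of \eqref{chi} and induction, each $\chi_k$ lies in $\Z[\chi_1]$ and is sent to $p_k$. The image of \eqref{chi} is the required formula.
\end{proof}

The count on which the original proof rests is now a consequence.

\begin{coro}
If $n\geq 4$ then $\dim\Hom(1,u^{\otimes k})$ is the Catalan number $\binom{2k}{k}-\binom{2k}{k+1}$.
\end{coro}

\begin{proof}
The morphism above sends $(1+\chi_1)^k=t^{-k}(1+t)^{2k}$ to $u^{\otimes k}$. In a linear combination of the $\chi_j$, the coefficient of $\chi_0$ is the coefficient of $t^0$ minus that of $t^1$.
\end{proof}

The argument also gives the extension of theorem 3.1 obtained in \cite{fuss}, where $\tau$ is replaced by a $\delta$-form, that is, by a faithful state for which $\mu\mu^*=\delta^2\cdot\id$. Indeed, the value of the scalar in lemma 1.1 (iii) played no role, and the trace property was used only in the proof of that lemma. Part (ii) of the lemma holds for any faithful state: $\mu$ intertwines the $*$-representations of $B$ by left multiplication on the first factor of $B\otimes B$ and on $B$, hence so does $\mu^*$.

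\end{document}
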